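\documentclass[12pt,reqno]{amsart}

\usepackage[vmargin=1in,hmargin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[breaklinks]{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Sobolev pullback theorem]{A short proof of the pullback theorem for distributions with Sobolev wave front in a fixed conic set}
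\author{Claude}
\date{Autonomous unpublished manuscript}

\frenchspacing
\begin{abstract}
Pilipovi\'c and Prangoski proved that the pullback by a smooth map is continuous, with a loss of regularity, on the space $\DD'^r_L(N;E)$ of distributional sections whose Sobolev wave front set of order $r$ lies in a closed conic set $L$ containing no normals of the map. We derive their theorem, in all its cases, from one weighted $L^2$-estimate for the Fourier transform. The same estimate gives the coordinate invariance of the spaces and the density of smooth sections. The proof needs only a lower bound on the rank of the map in place of constant rank, and it reaches the endpoint loss $(\dim N)/2$ for arbitrary maps.
\end{abstract}

\maketitle
{\tiny
\tableofcontents
}

\section{Introduction}

A distribution can be pulled back by a smooth map $f:M\rightarrow N$ if its wave front set avoids the set of normals $\mathcal N_f$ of $f$. This is a theorem of H\"ormander \cite[Theorem 8.2.4]{hor}, who also showed that the operation is sequentially continuous on the space $\DD'_L$ of distributions with wave front set in a closed conic set $L$ disjoint from $\mathcal N_f$. Brouder, Dang and H\'elein \cite[Proposition 5.1]{BDH} proved continuity for the normal topology of $\DD'_L$, which is studied in \cite{DB}. For the Sobolev wave front set of Duistermaat and H\"ormander \cite{DH} one must also keep track of a loss of derivatives. Junker and Schrohe \cite[Proposition B.7]{JS} treated the restriction to a hypersurface, where half a derivative is lost; see \cite[Section 4]{DRS} for the Besov wave front set.

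The general result is due to Pilipovi\'c and Prangoski \cite{PP}. They introduced a locally convex topology on the space $\DD'^r_L(N;E)$ of distributional sections $u$ of a vector bundle $E$ which satisfy $WF^r(u)\subseteq L$. Their main theorem \cite[Theorem 4.23]{PP} (on open subsets of Euclidean spaces, \cite[Theorem 3.21]{PP}) states that, if $L\cap\mathcal N_f=\emptyset$ and $n=\dim N$, the pullback of smooth sections has a unique continuous extension
$$
f^*:\DD'^{r_2}_L(N;E)\rightarrow\DD'^{r_1}_{f^*L}(M;f^*E)
$$
in each of the following cases:
\begin{itemize}
\item[$(i)$] $f$ is arbitrary, $r_2-r_1>n/2$ and $r_2>n/2$;
\item[$(ii)$] $f$ has constant rank $k\geq1$, $r_2-r_1\geq(n-k)/2$ and $r_2>(n-k)/2$;
\item[$(iii)$] $f$ is a submersion and $r_2\geq r_1$.
\end{itemize}
For a diffeomorphism and $r_1=r_2$, the extension is a topological isomorphism.

The proof in \cite{PP} has separate estimates for general maps, for local diffeomorphisms (by pseudo-differential calculus) and for the normal form of a map of constant rank. To pass from smooth functions to distributions it uses completeness, obtained from an imbedding into a countable product \cite[Proposition 3.7]{PP}, and an approximation theorem \cite[Proposition 3.13]{PP}, obtained from a description of the compact sets. Both are then transferred to bundles \cite[Propositions 4.2 and 4.9]{PP}. The recent work of Pilipovi\'c, Prangoski and Tuti\'c \cite{PPT} builds the same foundations for other Banach spaces. It treats maps of constant rank in the $L^p$-Sobolev scale, under the strict inequalities $r_2-r_1>(n-k)/p$ and $r_2>(n-k)/p$.

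Our aim is a short and self-contained proof of $(i)$--$(iii)$. We prove the three cases at once (Theorem \ref{thm-main}), assuming only that $f$ has rank \emph{at least} $k$ everywhere, $0\leq k\leq n$, and that
\begin{equation}\label{indices}
r_2-r_1\geq\frac{n-k}{2}\qquad\mbox{and, if $k<n$,}\qquad r_2>\frac{n-k}{2}.
\end{equation}
Thus equality $r_2-r_1=n/2$ is allowed in $(i)$, and the rank may vary in $(ii)$. The simplification comes from three observations.
\begin{itemize}
\item[$(a)$] Locally, $f$ is the restriction to $z=0$ of a submersion $f(x)+Bz$, $z\in\RR^{n-k}$. This accounts for the loss of regularity before any cones appear.
\item[$(b)$] The seminorms of the strong topology of $\DD'$ and the microlocal Sobolev seminorms can both be taken in the form $\|w\FF(\varphi u)\|_{L^2}$, with a weight $w$ which decreases rapidly outside a cone. Hence one estimate (Proposition \ref{prop-estimate}) covers both kinds.
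\item[$(c)$] Mollification multiplies the integrand on the right of that estimate by a bounded factor tending to $1$. Dominated convergence therefore constructs $f^*u$ directly on the manifold, and the case $f=\operatorname{Id}$ of the construction is the density of smooth sections.
\end{itemize}
No result of \cite{PP} or \cite{PPT}, no microlocal pullback theorem and no pseudo-differential calculus is used. Beyond elementary distribution theory, we quote only interpolation between the spaces $H^s(\RR^n)$ and the non-stationary phase estimate.

Several ingredients are borrowed. Splitting the frequency integral along a cone, applying non-stationary phase and defining the pullback as a limit all go back to H\"ormander's proof, and they are used in \cite{PP} as well. Subtracting a regular part from the distribution before pulling it back appears in \cite{DRS}. The proof of Lemma \ref{lem-sobolev} combines the textbook arguments for the invariance of Sobolev spaces and for traces (cf. \cite[Appendix B]{hor3}) with the device $f(x)+Bz$ from transversality theory \cite[Chapter 2]{GP}. Weighted Fourier--Lebesgue seminorms on cones are studied in \cite{PTT}, and bounded families of modulated test functions are used in \cite[Section 4]{BDH} to produce seminorms of $\DD'$. Our contribution is the class of weights in $(b)$, which is stable under pullback, and the reduction of the whole theorem to this stability.

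Section \ref{sec-prelim} contains the definitions. We prove the weighted estimate in Section \ref{sec-euclid} and the theorem in Section \ref{sec-manifold}. Appendix \ref{app-endpoint}, which is independent of the proof, shows that the value $r_2=(n-k)/2$ left open in \cite[Remark 3.22]{PP} cannot be admitted when $k<n$.

\section{Preliminaries}\label{sec-prelim}

We write $\FF v(\xi)=\int e^{-ix\xi}v(x)dx$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\|v\|_s=\|\langle\cdot\rangle^s\FF v\|_{L^2}$. The space $H^\infty(\RR^n):=\bigcap_sH^s(\RR^n)$ consists of smooth functions. A function $h$ is \emph{rapidly decreasing} on a set $A$ if $\sup_A\langle\cdot\rangle^\nu|h|<\infty$ for every $\nu>0$. Closed cones in $\RR^n$ always contain the origin. We fix a nonnegative $\rho\in\DD(\RR^n)$ with integral $1$ and set $\rho_j(x):=j^n\rho(jx)$, $j\in\ZZ_+$; then
\begin{equation}\label{mollifier}
|\FF\rho_j|\leq1\quad\mbox{and}\quad\FF\rho_j\rightarrow1\,\,\mbox{pointwise}.
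\end{equation}
The two classical results that we quote are the following.
\begin{itemize}
\item \emph{Interpolation} \cite[Theorem 6.4.5]{BL}. If a linear map $T:H^\infty(\RR^n)\rightarrow H^\infty(\RR^m)$ satisfies $\|Tv\|_s\leq C_s\|v\|_s$ for two values of $s$, then it does so for all intermediate values.
\item \emph{Non-stationary phase} \cite[Theorem 7.7.1]{hor}. Let $O\subseteq\RR^m$ be open, $a\in\DD(O)$ and $c>0$. Let $\phi$ range over a bounded set of real-valued functions in $\mathcal C^\infty(O)$ with $|\phi'|\geq c$ on $\supp a$. Then $|\int e^{i\lambda\phi}a\,dx|\leq C_\nu\langle\lambda\rangle^{-\nu}$ for all $\lambda,\nu>0$, with $C_\nu$ independent of $\phi$ and $\lambda$.
\end{itemize}

\subsection{Distributional sections and the spaces \texorpdfstring{$\DD'^r_L$}{D'rL}}

Manifolds are smooth and second-countable, and vector bundles are smooth and complex. Let $E$ be a vector bundle over an $m$-dimensional manifold $M$. We denote by $\Gamma(E)$ its smooth sections and by $\DD'(M;E)$ its distributional sections. The latter space carries the strong dual topology, in which it is complete.

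By a \emph{chart} we mean a coordinate chart together with a frame of the bundle over it. We identify its domain with an open set $O\subseteq\RR^m$, and $T^*O$ with $O\times\RR^m$. In a chart, $u\in\DD'(M;E)$ has components $u^l\in\DD'(O)$. A change of chart acts on these by a diffeomorphism and a smooth matrix. The members of a bounded set of test sections are supported in one compact set. Hence, by a partition of unity, the topology of $\DD'(M;E)$ is generated by the seminorms
\begin{equation}\label{strong}
\sup_{\chi\in\mathcal B}|\langle u^l,\chi\rangle|,\quad\mbox{with $O$ a chart and $\mathcal B$ bounded in $\DD(O)$}.
\end{equation}

We recall the definitions of \cite{PP}. Let $r\in\RR$. A nonzero covector, written as $(x_0,\xi_0)$ in a chart $O$, lies outside $WF^r(u)$ if for each $l$ there is $\psi_l\in\DD(O)$ with $\psi_l(x_0)\neq0$ such that $\langle\cdot\rangle^r\FF(\psi_lu^l)$ is square integrable on an open cone containing $\xi_0$. For a closed conic set $L\subseteq T^*M\backslash0$, put
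$$
\DD'^r_L(M;E):=\{u\in\DD'(M;E)\,|\,WF^r(u)\subseteq L\}.
$$
Its topology is generated by the seminorms \eqref{strong} and the seminorms
$$
\mathfrak p_{r;\varphi,V}(u):=\max_l\|\langle\cdot\rangle^r\FF(\varphi u^l)\|_{L^2(V)},
$$
where $O$ is any chart, $\varphi\in\DD(O)$, and $V\subseteq\RR^m$ is a closed cone with
\begin{equation}\label{admissible}
(\supp\varphi\times V)\cap L=\emptyset.
\end{equation}
That $WF^r(u)$ is independent of the chart and that these seminorms are finite will be proved in Lemma \ref{lem-topology}. The scalar space $\DD'^r_L(M)$ corresponds to the trivial line bundle.

For a smooth map $f:M\rightarrow N$ and a closed conic set $L\subseteq T^*N\backslash0$, let
\begin{align*}
\mathcal N_f&:=\{(f(x),\eta)\in T^*N\,|\,x\in M,\,{}^tf'(x)\eta=0\},\\
f^*L&:=\{(x,{}^tf'(x)\eta)\in T^*M\,|\,(f(x),\eta)\in L\}.
\end{align*}
Suppose that $L\cap\mathcal N_f=\emptyset$. In local coordinates, the compactness of the unit sphere gives $|{}^tf'(x)\eta|\geq c|\eta|$ for $(f(x),\eta)\in L$, with $c>0$ locally uniform in $x$. It follows that $f^*L$ is a closed conic subset of $T^*M\backslash0$.

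\section{Estimates for the pullback on open subsets of \texorpdfstring{$\RR^m$}{Rm}}\label{sec-euclid}

Throughout this section, $O\subseteq\RR^m$ is open, $f:O\rightarrow\RR^n$ is smooth and has rank at least $k$ everywhere, and $r_1,r_2\in\RR$ satisfy \eqref{indices}.

\subsection{The loss of regularity}

\begin{lemma}\label{lem-sobolev}
For every $a\in\DD(O)$ there is $C>0$ such that
$$
\|af^*v\|_{r_1}\leq C\|v\|_{r_2},\quad v\in H^\infty(\RR^n).
$$
\end{lemma}

\begin{proof}
Put $d:=n-k$ and $s:=r_2$. It is enough to treat $r_1=s-d/2$. By a partition of unity, we may replace $O$ by a small neighbourhood of a given point $x_0$.

Let $d=0$. We may assume that the components of $f$ are the first $n$ functions of a coordinate system on $O$. A change of variables and Fubini's theorem give the estimate for $s=0$, and the chain rule then gives it for $s\in\NN$. The first $n$ coordinate vector fields of this system satisfy $X_if^*g=f^*\partial_ig$. For $l\in\NN$, write $v=(1-\Delta)^lg$ with $g\in H^\infty(\RR^n)$. Then
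$$
af^*v=a(1-X_1^2-\dots-X_n^2)^lf^*g=\sum_{|\alpha|\leq2l}\partial^\alpha(a_\alpha f^*g),
$$
with $a_\alpha\in\DD(O)$ independent of $g$. The case $s=0$ yields $\|af^*v\|_{-2l}\leq C\|g\|_0=C\|v\|_{-2l}$. Interpolation between $-2l$ and $2l$ gives all real $s$.

Let $d>0$. Choose a linear map $B:\RR^d\rightarrow\RR^n$ whose range, together with that of $f'(x_0)$, spans $\RR^n$. If $O$ is small, $F(x,z):=f(x)+Bz$ is a submersion on $O\times\RR^d$. Take $\theta\in\DD(\RR^d)$ with $\theta(0)=1$ and set $g:=(a\otimes\theta)F^*v$. The first case gives $\|g\|_s\leq C\|v\|_s$. Since $af^*v=g(\cdot,0)$ and $s>d/2$, we have
$$
\FF(af^*v)(\xi)=\frac1{(2\pi)^d}\int_{\RR^d}\FF g(\xi,\zeta)d\zeta,\qquad
\int_{\RR^d}\langle(\xi,\zeta)\rangle^{-2s}d\zeta=C'\langle\xi\rangle^{d-2s}.
$$
By the Cauchy--Schwarz inequality,
$$
\langle\xi\rangle^{2s-d}|\FF(af^*v)(\xi)|^2\leq C'\int_{\RR^d}\langle(\xi,\zeta)\rangle^{2s}|\FF g(\xi,\zeta)|^2d\zeta.
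$$
Integration in $\xi$ gives $\|af^*v\|_{s-d/2}^2\leq C'\|g\|_s^2$, as required.
\end{proof}

\subsection{The weighted estimate}

\begin{definition}
Let $r\in\RR$ and let $V\subseteq\RR^n$ be a closed cone. An \emph{$(r,V)$-weight} is a measurable function $w:\RR^n\rightarrow[0,\infty)$ which is bounded by a multiple of $\langle\cdot\rangle^r$ and is rapidly decreasing on $\RR^n\backslash V$.
\end{definition}

Given closed cones $G\subseteq\RR^m$ and $V\subseteq\RR^n$, consider the following condition on $x\in O$:
\begin{equation}\label{cones}
{}^tf'(x)\eta\notin G\quad\mbox{for all}\quad\eta\in\mathbb S^{n-1}\backslash\inter V.
\end{equation}
The set of points where it holds is open, since $G$ is closed and $\mathbb S^{n-1}\backslash\inter V$ is compact.

\begin{proposition}\label{prop-estimate}
Let $a\in\DD(O)$ and assume that \eqref{cones} holds on $\supp a$. For every $(r_1,G)$-weight $w$ there is an $(r_2,V)$-weight $\widetilde w$ such that
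\begin{equation}\label{estimate}
\|w\FF(af^*v)\|_{L^2}\leq\|\widetilde w\FF v\|_{L^2},\quad v\in\DD(\RR^n).
\end{equation}
If $f$ is a diffeomorphism onto an open set, \eqref{estimate} holds for all $v\in\EE'(\RR^n)$.
\end{proposition}

\begin{proof}
Set $W:=\RR^n\backslash V$ and $v_0:=\FF^{-1}(\mathbf 1_V\FF v)\in H^\infty(\RR^n)$. Fourier inversion gives
\begin{gather*}
\FF(af^*v)(\xi)=\FF(af^*v_0)(\xi)+\int_WI(\xi,\eta)\FF v(\eta)d\eta,\quad\mbox{where}\\
I(\xi,\eta):=\frac1{(2\pi)^n}\int_Oe^{i(f(x)\eta-x\xi)}a(x)dx.
\end{gather*}
Put $h(\eta):=\|wI(\cdot,\eta)\|_{L^2}$. Lemma \ref{lem-sobolev} and Minkowski's inequality yield
$$
\|w\FF(af^*v)\|_{L^2}\leq C\|\langle\cdot\rangle^{r_2}\FF v\|_{L^2(V)}+\int_Wh(\eta)|\FF v(\eta)|d\eta.
$$
As $\langle\cdot\rangle^{-n}\in L^2(\RR^n)$, the Cauchy--Schwarz inequality gives \eqref{estimate} with
$$
\widetilde w:=C'\big(\langle\cdot\rangle^{r_2}\mathbf 1_V+\langle\cdot\rangle^nh\mathbf 1_W\big).
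$$

To see that $\widetilde w$ is an $(r_2,V)$-weight, it suffices to show that $w(\xi)I(\xi,\eta)$ is rapidly decreasing on $\RR^m\times W$. Write $\lambda:=|(\xi,\eta)|$. There is $c>0$ such that
\begin{equation}\label{dichotomy}
|{}^tf'(x)\eta-\xi|+\dist(\xi,G)\geq2c\lambda,\quad x\in\supp a,\,\,\xi\in\RR^m,\,\,\eta\in\overline W.
\end{equation}
Indeed, the left side is continuous, and it is positively homogeneous of degree one in $(\xi,\eta)$. It vanishes only if $\xi={}^tf'(x)\eta\in G$, which by \eqref{cones} forces $\eta=0$ and $\xi=0$. So it is bounded away from zero on the compact set where $\lambda=1$.

Let $(\xi,\eta)\in\RR^m\times W$ and $\nu>0$. If $\dist(\xi,G)\geq c\lambda$, then $\xi\notin G$ and, since $0\in G$, also $|\xi|\geq c\lambda$. Hence $w(\xi)\leq C_\nu\langle\lambda\rangle^{-\nu}$, while $I$ is bounded. If $\dist(\xi,G)<c\lambda$, then by \eqref{dichotomy} the phase $\phi(x):=\lambda^{-1}(f(x)\eta-x\xi)$ satisfies $|\phi'|\geq c$ on $\supp a$. These phases form a bounded subset of $\mathcal C^\infty(O)$. Hence $|I(\xi,\eta)|\leq C_\nu\langle\lambda\rangle^{-\nu}$, while $w(\xi)\leq C\langle\lambda\rangle^{|r_1|}$. This proves the rapid decrease.

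Finally, let $f$ be a diffeomorphism onto an open set and let $v\in\EE'(\RR^n)$. Then $\FF(af^*(\rho_j*v))\rightarrow\FF(af^*v)$ pointwise. Apply \eqref{estimate} to $\rho_j*v$, and use \eqref{mollifier} and Fatou's lemma.
\end{proof}

\section{The pullback on manifolds and vector bundles}\label{sec-manifold}

\subsection{The topology of \texorpdfstring{$\DD'^r_L(M;E)$}{D'rL(M;E)} in terms of weights}

Let $E$ be a vector bundle over $M$ and let $L\subseteq T^*M\backslash0$ be closed and conic. An \emph{$(r,L)$-seminorm} is a map
$$
\DD'(M;E)\rightarrow[0,\infty],\quad u\mapsto\|w\FF(\varphi u^l)\|_{L^2},
$$
where $u^l$ is a component of $u$ in a chart $O$, $\varphi\in\DD(O)$, and $w$ is an $(r,V)$-weight for some closed cone $V$ satisfying \eqref{admissible}. The cone $V=\{0\}$ is always allowed, and its weights are the nonnegative measurable functions which are rapidly decreasing on $\RR^m$.

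\begin{lemma}\label{lem-topology}
Let $r\in\RR$.
\begin{itemize}
\item[$(i)$] The $(r,L)$-seminorms with $V=\{0\}$ generate the topology of $\DD'(M;E)$.
\item[$(ii)$] The set $WF^r(u)$ does not depend on the charts used to define it. A section $u\in\DD'(M;E)$ belongs to $\DD'^r_L(M;E)$ if and only if all its $(r,L)$-seminorms are finite, and these seminorms generate the topology of $\DD'^r_L(M;E)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Put $C:=\|\langle\cdot\rangle^{-m}\|_{L^2(\RR^m)}$. If $w$ is rapidly decreasing, the set $\mathcal B:=\{\langle\xi\rangle^mw(\xi)e^{-i\,\cdot\,\xi}\varphi\,|\,\xi\in\RR^m\}$ is bounded in $\DD(O)$, and
$$
\|w\FF(\varphi u^l)\|_{L^2}\leq C\sup_{\chi\in\mathcal B}|\langle u^l,\chi\rangle|.
$$
Conversely, let $\mathcal B$ be bounded in $\DD(O)$ and let $\varphi\in\DD(O)$ equal $1$ on the supports of its members. The lower semicontinuous function $w:=\langle\cdot\rangle^m\sup_{\chi\in\mathcal B}|\FF^{-1}\chi|$ is rapidly decreasing, and
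$$
|\langle u^l,\chi\rangle|=\left|\int_{\RR^m}\FF(\varphi u^l)\FF^{-1}\chi\,d\xi\right|\leq C\|w\FF(\varphi u^l)\|_{L^2},\quad\chi\in\mathcal B.
$$

$(ii)$ Suppose that $(y_0,\eta_0)\notin WF^r(u)$ in a chart $U$. Thus there are $\psi_l\in\DD(U)$ with $\psi_l(y_0)\neq0$ and a closed cone $V_1$ with $\eta_0\in\inter V_1$ such that $\langle\cdot\rangle^r\FF(\psi_lu^l)\in L^2(V_1)$ for all $l$. As $\FF(\psi_lu^l)$ has polynomial growth, its product with any $(r,V_1)$-weight is in $L^2$.

Let $(x_0,\xi_0)$ represent the same covector in an arbitrary chart $O$, and let $f$ be the change of coordinates, so that $f(x_0)=y_0$ and $\xi_0={}^tf'(x_0)\eta_0$. Choose a closed cone $V_0$ with $\eta_0\in\inter V_0$ and $V_0\backslash\{0\}\subseteq\inter V_1$. Then $G:={}^tf'(x_0)V_0$ is a conic neighbourhood of $\xi_0$. Condition \eqref{cones} for $G$ and $V_1$ holds at $x_0$, hence on a neighbourhood $O'$ of $x_0$, which we shrink until no $f^*\psi_l$ vanishes in it. For $\varphi\in\DD(O')$, each component of $\varphi u$ in the chart $O$ has the form $\sum_la_lf^*(\psi_lu^l)$ with $a_l\in\DD(O')$. The last assertion of Proposition \ref{prop-estimate}, with $k=n=m$ and $r_1=r_2=r$, gives
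\begin{equation}\label{local-finite}
\mathfrak p_{r;\varphi,G}(u)<\infty\quad\mbox{for all}\quad\varphi\in\DD(O').
\end{equation}
In particular, $WF^r(u)$ is independent of the chart.

Now let $WF^r(u)\subseteq L$, and let $\varphi$ and $V$ satisfy \eqref{admissible}. Fix $\xi_0\in V\backslash\{0\}$ and cover $\supp\varphi$ by finitely many sets $O'$ as in \eqref{local-finite}. A partition of unity shows that $\mathfrak p_{r;\varphi,G}(u)<\infty$, where $G$ is the intersection of the corresponding conic neighbourhoods of $\xi_0$. Since $V\cap\mathbb S^{m-1}$ is compact, finitely many such intersections cover $V\backslash\{0\}$; hence $\mathfrak p_{r;\varphi,V}(u)<\infty$. Conversely, if all these seminorms are finite, then $WF^r(u)\subseteq L$ because $L$ is closed.

Finally, $\langle\cdot\rangle^r\mathbf 1_V$ is an $(r,V)$-weight, and every $(r,V)$-weight is at most a multiple of it plus a rapidly decreasing weight. Together with $(i)$, this proves the remaining claims.
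\end{proof}

\subsection{The pullback theorem}

\begin{theorem}\label{thm-main}
Let $f:M\rightarrow N$ be a smooth map between manifolds of dimensions $m$ and $n$ whose rank is at least $k$ everywhere, $0\leq k\leq n$. Let $E$ be a vector bundle over $N$, let $L\subseteq T^*N\backslash0$ be a closed conic set with $L\cap\mathcal N_f=\emptyset$, and let $r_1,r_2\in\RR$ satisfy \eqref{indices}. Then $f^*:\Gamma(E)\rightarrow\Gamma(f^*E)$ has a unique continuous extension
$$
f^*:\DD'^{r_2}_L(N;E)\rightarrow\DD'^{r_1}_{f^*L}(M;f^*E),
$$
and this extension is linear. If $f$ is a diffeomorphism, then $f^*:\DD'^r_L(N;E)\rightarrow\DD'^r_{f^*L}(M;f^*E)$ is a topological isomorphism for every $r\in\RR$.
\end{theorem}

\begin{remark}
The cases $(i)$, $(ii)$ and $(iii)$ of the introduction follow by taking for $k$ the values $0$, the rank of $f$, and $n$, respectively. The trivial line bundle gives the scalar statements.
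\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix an atlas of charts for $N$ and $E$. Choose charts $U_\mu$ from it, with repetitions allowed, and real-valued $\chi_\mu\in\DD(U_\mu)$ with locally finite supports such that $\sum_\mu\chi_\mu^2=1$. Let $(e_{\mu,l})_l$ be the frame over $U_\mu$ and let $u^l_\mu$ be the corresponding components of $u\in\DD'(N;E)$. Regarding $\chi_\mu u^l_\mu$ as an element of $\EE'(\RR^n)$, define
$$
P_ju:=\sum_{\mu,l}\chi_\mu\big(\rho_j*(\chi_\mu u^l_\mu)\big)e_{\mu,l}\in\Gamma(E).
$$
Then $P_ju\rightarrow u$ weakly in $\DD'(N;E)$, and locally uniformly if $u$ is smooth. We shall obtain the pullback of $u$ as the limit of the smooth sections $f^*P_ju$.

\underline{STEP 1: The estimate.} We show that for every $(r_1,f^*L)$-seminorm $\mathfrak p$ there is a finite sum $\mathfrak q$ of $(r_2,L)$-seminorms such that, for all $u\in\DD'^{r_2}_L(N;E)$,
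\begin{equation}\label{cauchy}
\limsup_{j\rightarrow\infty}\mathfrak p(f^*P_ju)\leq\mathfrak q(u)\quad\mbox{and}\quad\lim_{j,j'\rightarrow\infty}\mathfrak p(f^*P_ju-f^*P_{j'}u)=0.
\end{equation}
Write $\mathfrak p(g)=\|w\FF(\varphi g^i)\|_{L^2}$ in a chart $O$ of $M$, where $w$ is an $(r_1,G)$-weight and $(\supp\varphi\times G)\cap f^*L=\emptyset$. The compact set $f(\supp\varphi)$ meets only finitely many of the sets $\supp\chi_\mu$. Expanding $f^*e_{\mu,l}$ in the frame over $O$, we see that $\varphi(f^*P_ju)^i$ is a finite sum of terms
$$
af^*\big(\rho_j*(\chi_\mu u^l_\mu)\big),\quad a\in\DD(O\cap f^{-1}(U_\mu)),\quad\supp a\subseteq\supp\varphi.
$$
Here $f$ is written in coordinates, and $a$ depends on neither $j$ nor $u$. It is enough to treat one such term.

Let $x_0\in\supp a$ and put $\Sigma:=\{\eta\in\mathbb S^{n-1}\,|\,{}^tf'(x_0)\eta\in G\}$. Since $\{x_0\}\times G$ misses $f^*L$, the compact set $\{f(x_0)\}\times\Sigma$ misses $L$. As $L$ is closed, there are a closed cone $V$ with $\Sigma\subseteq\inter V$ and a function $\psi\in\DD(U_\mu)$, equal to $1$ on a ball $B(f(x_0),2\delta)$, such that $(\supp\psi\times V)\cap L=\emptyset$. The inclusion $\Sigma\subseteq\inter V$ says that \eqref{cones} holds at $x_0$. So it holds on a neighbourhood $O'$ of $x_0$, which we choose with $f(O')\subseteq B(f(x_0),\delta)$. After splitting $a$ by a finite partition of unity, we may assume that $\supp a$ lies in one such $O'$.

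For $\sigma\in\DD(B(0,\delta))$, the functions $\sigma*(\chi_\mu u^l_\mu)$ and $\sigma*(\psi\chi_\mu u^l_\mu)$ agree on $f(O')$. Proposition \ref{prop-estimate} therefore provides an $(r_2,V)$-weight $\widetilde w$, independent of $\sigma$ and $u$, with
\begin{equation}\label{one-term}
\big\|w\FF\big(af^*(\sigma*(\chi_\mu u^l_\mu))\big)\big\|_{L^2}\leq\|\FF\sigma\cdot\widetilde w\FF(\psi\chi_\mu u^l_\mu)\|_{L^2}.
\end{equation}
The quantity $\|\widetilde w\FF(\psi\chi_\mu u^l_\mu)\|_{L^2}$ is an $(r_2,L)$-seminorm of $u$, and it is finite by Lemma \ref{lem-topology}. For large $j$ and $j'$, take $\sigma=\rho_j$ and $\sigma=\rho_j-\rho_{j'}$ in \eqref{one-term}. By \eqref{mollifier} and dominated convergence, these choices give the two assertions in \eqref{cauchy}.

\underline{STEP 2: Existence and continuity.} Let $u\in\DD'^{r_2}_L(N;E)$. Since $L\cap\mathcal N_f=\emptyset$, the set $f^*L$ contains no zero covector, so STEP 1 applies with $G=\{0\}$ and any $\varphi$. By Lemma \ref{lem-topology} $(i)$, the sequence $(f^*P_ju)_j$ is Cauchy in $\DD'(M;f^*E)$. Its limit $Tu$ depends linearly on $u$, and $Tu=f^*u$ if $u$ is smooth. Convergence of distributions implies pointwise convergence of their localised Fourier transforms. Hence Fatou's lemma and \eqref{cauchy} give, for every $(r_1,f^*L)$-seminorm $\mathfrak p$,
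\begin{gather}
\mathfrak p(Tu)\leq\mathfrak q(u),\label{continuity}\\
\mathfrak p(f^*P_ju-Tu)\leq\liminf_{j'\rightarrow\infty}\mathfrak p(f^*P_ju-f^*P_{j'}u)\rightarrow0\quad\mbox{as}\quad j\rightarrow\infty.\nonumber
\end{gather}
By Lemma \ref{lem-topology} $(ii)$, $T$ maps $\DD'^{r_2}_L(N;E)$ continuously into $\DD'^{r_1}_{f^*L}(M;f^*E)$, and $f^*P_ju\rightarrow Tu$ in the latter space.

\underline{STEP 3: Density and uniqueness.} Apply the first two steps to the identity map of $N$, with $k=n$ and $r_1=r_2=r\in\RR$. For every $u\in\DD'^r_L(N;E)$ they show that $P_ju$ converges in $\DD'^r_L(N;E)$, and the limit must be the weak limit $u$. Thus $\Gamma(E)$ is dense in $\DD'^r_L(N;E)$. Since the spaces are Hausdorff, the continuous extension is unique.

If $f$ is a diffeomorphism, we apply what we have proved, with $k=n$, to $f$ and to $f^{-1}$. The two extensions are inverse to each other on smooth sections, and hence everywhere by density.
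\end{proof}

\begin{remark}
The seminorm $\mathfrak q$ involves only charts of the atlas fixed at the start of the proof. Thus \eqref{continuity} with $f=\operatorname{Id}$ shows that any one atlas suffices to define the topology of $\DD'^r_L(N;E)$. On an open subset of $\RR^n$ one may use the identity chart alone, so Theorem \ref{thm-main} also contains the Euclidean statement \cite[Theorem 3.21]{PP}.
\end{remark}

\appendix
\section{The endpoint \texorpdfstring{$r_2=(n-k)/2$}{r2=(n-k)/2}}\label{app-endpoint}

For linear maps of rank $k$, $1\leq k<n$, it is shown in \cite[Appendix A]{PP} that the conclusion of the theorem can fail if $r_2-r_1<(n-k)/2$ or $r_2<(n-k)/2$. The remaining value $r_2=(n-k)/2$ is excluded by the classical failure of the trace theorem at the critical exponent (cf. \cite[Chapter 1, Section 11]{LM}). We include the standard example.

\begin{proposition}
Let $1\leq k\leq m$ and $d:=n-k>0$, and define $f:\RR^m\rightarrow\RR^n$ by $f(x):=(x_1,\ldots,x_k,0,\ldots,0)$. There is no closed conic set $L$ for which the pullback of smooth functions extends to a continuous map $\DD'^{d/2}_L(\RR^n)\rightarrow\DD'(\RR^m)$.
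\end{proposition}

\begin{proof}
On $\RR^d$, let $b_j:=\langle\cdot\rangle^{-d}\mathbf 1_{B(0,j)}$, $A_j:=\int b_j$ and $g_j:=A_j^{-1}\FF^{-1}b_j\in H^\infty(\RR^d)$. Then $A_j\rightarrow\infty$, $g_j(0)=(2\pi)^{-d}$ and $\|g_j\|_{d/2}^2=A_j^{-1}$. For $\phi\in\DD(\RR^k)\backslash\{0\}$ we have
$$
\|\phi\otimes g_j\|_{d/2}\leq\|\phi\|_{d/2}\|g_j\|_{d/2}\rightarrow0.
$$
Multiplication by a test function is continuous on $H^{d/2}(\RR^n)$, so $\phi\otimes g_j\rightarrow0$ in $\DD'^{d/2}_L(\RR^n)$ for every $L$. However, $f^*(\phi\otimes g_j)(x)=(2\pi)^{-d}\phi(x_1,\ldots,x_k)$ is nonzero and independent of $j$.
\end{proof}

\end{document}
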